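\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of Qualitative Reachability for\\
Branching Concurrent Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etessami, Martinov, Stewart and Yannakakis (\cite{EMSY}) showed that the
almost-sure and limit-sure reachability problems for Branching Concurrent
Stochastic Games can be solved in polynomial time, with witness strategies
for both players. We give a short, self-contained proof of this theorem.
One marking procedure solves both problems, and the order of its marks
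yields explicit strategies that can be verified one generation at a time.
\end{abstract}

\section{Introduction}

A multi-type {\em branching process} describes a population in which every
object is replaced, at each step, by a random collection of offspring. In a
{\em Branching Concurrent Stochastic Game} (BCSG), the offspring
distribution of an object depends on its type and on two actions, chosen
simultaneously by two opposing players. Under the {\em reachability}
objective, one player wants an object of a given target type to appear, and
the other wants to prevent this. When every object has exactly one child,
these are the finite-state concurrent reachability games of \cite{dAHK}.
When at most one player has a choice at each type, they are the branching
simple stochastic games of \cite{ESY}.

There are two senses in which the target can be reached ``with probability
1''. It is reached {\em almost-surely} if one strategy guarantees
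probability 1 against every opponent, and {\em limit-surely} if, for every
$\epsilon>0$, some strategy guarantees probability at least $1-\epsilon$.
The main theorem of Etessami, Martinov, Stewart and Yannakakis \cite{EMSY}
says that both properties are decidable in polynomial time, and that
descriptions of the following witnesses can be computed in polynomial time.
(A strategy is {\em static} if it looks only at the type of an object.)
\begin{itemize}
\item {\em Almost-sure reachability.} If it holds, a strategy that reaches
the target with probability 1. If it fails, a single strategy of the
opponent against which every strategy reaches the target with probability
less than 1.
\item {\em Limit-sure reachability.} If it holds, a static strategy that
guarantees $1-\epsilon$, for any given $\epsilon>0$. If it fails, a static
strategy of the opponent that keeps the probability of reaching the target
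bounded away from 1.
\end{itemize}

We give a simpler proof of all of these statements (Theorems \ref{thm:as}
and \ref{thm:ls}, Corollaries \ref{cor:as} and \ref{cor:ls}). It works on
the game as given and uses only elementary probability. In particular, it
assumes neither the finite-state case nor the turn-based case. There are
three simplifications.

The main one concerns the static $\epsilon$-optimal strategies. In
\cite{EMSY} these come from a separate layering of the actions at each
type, and are analyzed by an induction that propagates quadratic
inequalities for the unknown greatest fixed point of a polynomial system.
We instead mark the types and the actions of both players in {\em one}
sequence, and give the $t$-th mark the weight $w_t=\theta^{2^t}$, for a
small $\theta$. An action is played with probability proportional to its
weight, and the failure probability from a type of weight $w$ is at most
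$\epsilon(1-w)$. Verifying this comes down to a single inequality,
(\ref{eq:key}) below.

Second, the theory of ``linear degenerate free'' polynomial systems, which
\cite{EMSY} imports from \cite{ESY}, is not needed, and neither is a normal
form. We observe instead that, under suitable strategies, the target can be
missed only if the objects that could lead to it disappear (Lemma
\ref{lem:descent}). This serves both problems.

Third, the opponent's strategies for both problems come from one
combinatorial statement (Lemma \ref{lem:levels}). They are verified on
whole populations, so we never have to assume that the subtrees of a play
are independent.

\medskip
\noindent{\bf Related Work.}
The closest work is \cite{EMSY}, and our algorithms are a reorganization of
the ones given there. Several other ingredients are also inherited.
Shrinking a candidate winning set in rounds, and marking the actions of the
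two players alternately (the {\em limit-escape} test), are due to de Alfaro,
Henzinger and Kupferman \cite{dAHK}. The opponent's strategies are
essentially those of \cite{dAHK,EMSY}. Counting a branching step as
progress, and the ``queen and workers'' strategy, are due to Etessami,
Stewart and Yannakakis \cite{ESY}, and were adapted to concurrent games in
\cite{EMSY}. Our Corollary \ref{cor:upper} is a probabilistic counterpart of
\cite[Lemma 5.4]{EMSY}.

Bounding a game value by a vector that satisfies one-step inequalities goes
back to Everett \cite{Everett}, and taking products of such a vector over a
population is the classical generating function method \cite{Harris}. The
order on populations in Section \ref{sec:as} is the multiset order used in
termination proofs \cite{DM}. For finite-state games, strategies given by
powers of one small parameter are studied in \cite{FM} and, for teams, in
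\cite{BHMST}. Doubly exponentially small probabilities are unavoidable
already in finite-state games \cite{HKM}. Later work also treats several
targets in one-player branching models \cite{EM}, and polynomial-time
approximation of the values of finite-state concurrent games \cite{ACIT}.
We use no result from any of these papers, and we know of no earlier proof
of the theorem other than that of \cite{EMSY}.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:back} fixes the model and the notation. Section
\ref{sec:val} proves the one-step lemma and recalls why the game has a
value. Section \ref{sec:zero} finds the types of reachability value 0.
Sections \ref{sec:as} and \ref{sec:ls} treat the almost-sure and the
limit-sure problem.

\section{Background}\label{sec:back}

As in \cite{EMSY}, the players are named after their attitude to the
probability of {\em not} reaching the target. Thus the {\em max} player
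avoids the target and the {\em min} player seeks it.

\begin{definition}
A {\bf BCSG} $G$ has a set of types $V=\{1,\dots,n\}$ with a target type
$f\in V$. Each type $i$ has a finite non-empty set of {\bf rows} (actions
of max) and a finite non-empty set of {\bf columns} (actions of min). For
each row $a$ and column $b$ of $i$, the {\bf entry} $(i,a,b)$ is a finite
set of {\bf rules}. A rule $r$ has a rational probability $p_r>0$ and an
offspring vector $\alpha_r\in\nat^n$. The probabilities in each entry sum
to 1.
\end{definition}

Numbers are written in binary, and $|G|$ is the length of the encoding. We
regard all rows and columns of all types as distinct, and we count
offspring with multiplicity.

A play starts from a finite population $X_0=\mu\in\nat^n$. In generation
$k$, for each object in $X_k$, the players simultaneously choose a row and
a column of its type. A rule $r$ of the resulting entry is drawn with
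probability $p_r$, and the object is replaced by the children $\alpha_r$.
Together these children form $X_{k+1}$. The {\em history} is the forest
generated so far, labelled by types, actions and rules, with siblings
listed in a fixed order. A {\em strategy} assigns an action distribution to
every history and every current object. Given the history, the draws for
different objects and different players are independent. We write $\sigma$
for strategies of max and $\tau$ for strategies of min. A {\em static}
strategy uses one distribution, $\sigma(i)$ or $\tau(i)$, at all objects of
type $i$.

Nothing that happens after the target appears is relevant. So we assume
that $f$ has one row, one column and one rule, which produces a single
object of type $f$. The non-reachability probability is then the
non-increasing limit
\[
g_{\sigma,\tau}(\mu)=\lim_{k\to\infty}\Pr[(X_k)_f=0].
\]
We write $g_{\sigma,\tau}(i)$ when $\mu$ is a single object of type $i$.

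For $x\in[0,1]^n$ and $\alpha\in\nat^n$ let
$x^\alpha=\prod_j x_j^{\alpha_j}$, with $0^0=1$, and let
\[
q_{i,a,b}(x)=\sum_{r\in(i,a,b)}p_r\,x^{\alpha_r}.
\]
This is non-decreasing in $x$. A distribution in place of $a$ or $b$
denotes the corresponding average.

Throughout, $p$ is the least rule probability, $N\ge2$ bounds the number of
rows and the number of columns of every type, and $D\ge1$ bounds the number
of offspring of every rule. We put $\kappa=p/N\le 1/2$.

\section{One-step bounds and the non-reachability values}\label{sec:val}

\begin{lemma}\label{lem:step}
Fix $\sigma$, $\tau$, $\mu$, a generation $k$, and vectors
$x,z\in[0,1]^n$.
\begin{enumerate}
\item If every distribution $\eta$ that $\tau$ uses in generation $k$ at an
object of any type $i$ satisfies $q_{i,a,\eta}(z)\le x_i$ for all rows $a$,
then $\E[z^{X_{k+1}}]\le\E[x^{X_k}]$.
\item If every distribution $\xi$ that $\sigma$ uses in generation $k$ at
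an object of any type $i$ satisfies $q_{i,\xi,b}(z)\ge x_i$ for all columns
$b$, then $\E[z^{X_{k+1}}]\ge\E[x^{X_k}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given the history up to generation $k$, the objects reproduce
independently. So the conditional expectation of $z^{X_{k+1}}$ is a product
with one factor $q_{i,\xi,\eta}(z)$ for each current object, where $i$ is
its type and $\xi,\eta$ are the distributions played at it. This factor is
at most $x_i$ in the first case, and at least $x_i$ in the second.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $\sigma$ be static. Let $x\in[0,1]^n$ satisfy $x_f=0$, and
$q_{i,\sigma(i),b}(x)\ge x_i$ for all $i$ and $b$. Then
$g_{\sigma,\tau}(\mu)\ge x^\mu$ for all $\tau$ and $\mu$.
\end{corollary}
\begin{proof}
For every $k$ we have $\Pr[(X_k)_f=0]\ge\E[x^{X_k}]\ge x^\mu$, by $x_f=0$
and Lemma \ref{lem:step}(2).
\end{proof}

The results of \cite{EMSY} are phrased in terms of the equations $x=P(x)$
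on the cube $C=\{x\in[0,1]^n\mid x_f=0\}$, where $P_i(x)$ is the minimax
value of the matrix $(q_{i,a,b}(x))_{a,b}$. The next theorem is needed only
to translate our results into that language.

\begin{theorem}[cf.\ \cite{EMSY}, Theorem 3.1]\label{thm:gfp}
The map $P$ has a greatest fixed point $g^*$ in $C$, and
$\sup_\sigma\inf_\tau g_{\sigma,\tau}(\mu)
=\inf_\tau\sup_\sigma g_{\sigma,\tau}(\mu)=(g^*)^\mu$ for every $\mu$.
\end{theorem}
\begin{proof}
Let $x^{(0)}$ be the greatest element of $C$, and let
$x^{(k+1)}=P(x^{(k)})$. Since $P:C\to C$ is monotone and continuous, these
vectors decrease to a fixed point $g^*$ that dominates every other.

If max always plays optimally in the matrices evaluated at $g^*$, then
Corollary \ref{cor:lower} gives $g_{\sigma,\tau}(\mu)\ge(g^*)^\mu$ for all
$\tau$. Conversely, fix $k$, and let min play optimally in generation $j<k$
in the matrices evaluated at $x^{(k-j-1)}$. Then $k$ applications of Lemma
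\ref{lem:step}(1) give, for all $\sigma$,
\[
g_{\sigma,\tau}(\mu)\le\Pr[(X_k)_f=0]=\E[(x^{(0)})^{X_k}]\le(x^{(k)})^\mu.
\]
The right-hand side tends to $(g^*)^\mu$.
\end{proof}

\section{Deciding reachability value $=0$ in P-time}\label{sec:zero}

Start with $L=\{f\}$. As long as possible, add to $L$ a type $i\notin L$
such that every row of $i$ contains, in some column, a rule with an
offspring of a type in $L$. Call the types in the final set $L$, and the
objects of these types, {\em live}. Call the others {\em dormant}. For
$i\in L$, let $\rho(i)<n$ be the number of types that entered $L$ before
$i$. Two facts are immediate.
\begin{itemize}
\item[(A)] Every dormant type has a row all of whose rules have only
dormant offspring.
\item[(B)] If min plays uniformly at an object of a live type $i\ne f$
then, whatever row is played, with probability at least $\kappa$ the object
has a child of a live type $j$ with $\rho(j)<\rho(i)$.
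\end{itemize}

The next definition abstracts property (B).

\begin{definition}
A strategy $\tau$ is {\bf descending} from $\mu$ if there are $c\in(0,1]$,
$H\in\nat$, and an assignment of {\bf heights} in $\{0,\dots,H\}$ to live
objects, which may depend on the history so far, with the following
property. After every history that can arise from $\mu$ under $\tau$, each
current live non-target object has a live child of smaller height with
probability at least $c$, whatever max plays.
\end{definition}

\begin{lemma}\label{lem:descent}
If $\tau$ is descending from $\mu$ then, for every $\sigma$,
\[
g_{\sigma,\tau}(\mu)=\lim_{k\to\infty}\Pr[X_k\text{ has no live object}].
\]
\end{lemma}
\begin{proof}
Let $d_k$ be the probability that $X_k$ has a live object but no target.
Start from such an object and keep passing to a live child of smaller
height. With conditional probability at least $c^H$, this leads to a target
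within $H$ generations. Hence
\[
c^Hd_k\le\Pr[(X_k)_f=0]-\Pr[(X_{k+H})_f=0]\longrightarrow0.
\]
Since the target is live,
$\Pr[(X_k)_f=0]=d_k+\Pr[X_k\text{ has no live object}]$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $\tau$ be a static strategy that gives every column positive
probability. Let $x\in[0,1]^n$ equal 1 on the dormant types and satisfy
$q_{i,a,\tau(i)}(x)\le x_i$ for all $i$ and $a$. Then
$g_{\sigma,\tau}(\mu)\le x^\mu$ for all $\sigma$ and $\mu$.
\end{corollary}
\begin{proof}
The strategy is descending, with heights $\rho$ and with $c$ equal to $p$
times the least column probability. If $X_k$ has no live object then
$x^{X_k}=1$. So this event has probability at most
$\E[x^{X_k}]\le x^\mu$, by Lemma \ref{lem:step}(1). Now apply Lemma
\ref{lem:descent}.
\end{proof}

Define $y_i=1-\kappa^{\rho(i)}$ for live $i$, and $y_i=1$ for dormant $i$.
Writing $\mathrm{unif}$ for the uniform distribution on columns, we have
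\begin{equation}\label{eq:y}
q_{i,a,\mathrm{unif}}(y)\le y_i\qquad\text{for all $i$ and $a$.}
\end{equation}
This is trivial if $i$ is dormant or $i=f$. Otherwise (B) bounds the
left-hand side by $1-\kappa\cdot\kappa^{\rho(i)-1}=y_i$.

\begin{proposition}[cf.\ \cite{EMSY}, Proposition 4.1]
The set $L$ is computable in polynomial time and equals
$\{i\mid g^*_i<1\}$. From the dormant types, a deterministic static
strategy of max avoids the target surely. From the live types, the uniform
strategy of min reaches it with probability at least $\kappa^n$.
\end{proposition}
\begin{proof}
The construction of $L$ takes fewer than $n$ steps. On dormant types, max
plays the rows given by (A). For live types, apply Corollary
\ref{cor:upper} to (\ref{eq:y}).
\end{proof}

\section{Deciding almost-sure reachability in P-time}\label{sec:as}

Figure \ref{fig:alg} gives the algorithm for this section and the next. Its
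two variants differ only in condition (C). It maintains a set $W$ of
candidate winning types. Relative to the current $W$, an entry is
{\em leaky} if one of its rules has no offspring of a type in $W$.

\begin{figure}[ht]
\begin{enumerate}
\item Set $W:=L$.
\item Erase all marks, and mark the type $f$. Then, as long as possible,
choose $i\in W-\{f\}$ and place one new mark as follows.
\begin{itemize}
\item[(C)] Mark a column $b$ of $i$ if\\
{\em almost-sure variant:} no entry $(i,a,b)$ is leaky;\\
{\em limit-sure variant:} every leaky entry $(i,a,b)$ lies in a marked row
$a$.
\item[(R)] Mark a row $a$ of $i$ if, for some marked column $b$, some rule
in $(i,a,b)$ has an offspring of a marked type or has at least two live
offspring.
\item[(T)] Mark the type $i$ if all its rows are marked.
\end{itemize}
\item If all types in $W$ are marked, {\bf return} $F:=W$. Otherwise delete
the unmarked types from $W$ and go to step 2.
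\end{enumerate}
\caption{The marking algorithm for almost-sure and limit-sure
reachability.}
\label{fig:alg}
\end{figure}

An execution of step 2 is a {\em round}. There are at most $n$ rounds, each
placing at most $|G|$ marks, so both variants run in polynomial time. The
following preliminaries also apply to both variants. By (C), at every
moment,
\begin{equation}\label{eq:inv}
\text{an entry in a marked column and an unmarked row is not leaky.}
\end{equation}

\noindent{\bf The types outside $F$.}
Let $S=V-F$. Give each $i\in S$ a {\em level} $\ell(i)$, which is $0$ if
$i$ is dormant, and $j\ge1$ if $i$ is deleted after round $j$. For a row or
column of a type of level $j\ge1$, ``marked'' will refer to the end of
round $j$. Such a type has an unmarked row, by (T). Let $\sigma^\circ$ be
the static strategy that plays uniformly on the unmarked rows at types of
positive level, plays the row given by (A) at dormant types, and plays
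arbitrarily on $F$.

\begin{lemma}\label{lem:levels}
Let $b$ be a column of a type $i$ of level $j\ge1$.
\begin{enumerate}
\item If $b$ is marked then, for every unmarked row $a$, every rule in
$(i,a,b)$ has exactly one live offspring, and this offspring has level $j$.
\item If $b$ is unmarked then, for some row $a$, some rule in $(i,a,b)$ has
only offspring in $S$ of level less than $j$. In the limit-sure variant,
$a$ can be taken unmarked.
\end{enumerate}
\end{lemma}
\begin{proof}
At the end of round $j$, the types outside $W$ are those of level less than
$j$, and the unmarked types in $W$ are those of level $j$. In the first
case, the rule has an offspring in $W\subseteq L$, by (\ref{eq:inv}). Since
(R) does not apply to $a$, the type of this offspring is unmarked and there
is no other live offspring. The second statement says that (C) does not
apply to $b$.
\end{proof}

\noindent{\bf The types in $F$.}
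For these types, ``marked'' will refer to the last round. Number the marks
of that round consecutively, starting from $t(f)=0$, and write $t(i)$,
$t(a)$, $t(b)$ for the number of a marked type, row or column. Every row
$a$ of a type $i\in F-\{f\}$ is marked, and $t(a)<t(i)$. Call the column
$b$ and the rule that were used in (R) to mark $a$ its {\em witness column}
and {\em witness rule}. Then $t(b)<t(a)$, and the entry $(i,a,b)$ is not
leaky, by (\ref{eq:inv}). Hence the witness rule has
\begin{itemize}
\item[(W1)] an offspring of a type $j\in F$ with $t(j)<t(a)$, or
\item[(W2)] an offspring of a type in $F$, and another live offspring.
\end{itemize}

\begin{theorem}[cf.\ \cite{EMSY}, Theorem 5.5]\label{thm:as}
The almost-sure variant runs in polynomial time and returns the set
$\{i\mid\exists\tau\;\forall\sigma\;\;g_{\sigma,\tau}(i)=0\}$.
\end{theorem}
\begin{proof}
First let $\mu$ contain only types in $S$. Let $\sigma$ agree with
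$\sigma^\circ$, except that at each live object of generation $k$ it
switches, with probability $2^{-k-1}$, to the uniform distribution on all
rows. Fix any $\tau$. We show that $g_{\sigma,\tau}(\mu)>0$.

Consider the histories that have positive probability and whose current
population contains only types in $S$. The initial history is one of them.
The {\em profile} of such a history is $(m_n,\dots,m_1)$, where $m_j$ is
the number of current objects of level $j$. The lexicographic order
well-orders $\nat^n$, so there is a least profile. Call the histories that
attain it {\em minimal}. They all have the same number $m$ of current live
objects.

We claim that, after a minimal history, $\tau$ plays only marked columns at
live objects. Call a current live object {\em exposed} if $\tau$ gives
positive probability to an unmarked column at it. Dormant objects have only
dormant children. At live objects, $\sigma$ gives every row positive
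probability. So, by Lemma \ref{lem:levels} and independence, the following
happens with positive probability: every exposed object has only children
in $S$ of lower level, and every other live object has exactly one live
child, of its own level. If some object is exposed, this lowers the count
at the highest level of an exposed object, and leaves the counts at higher
levels unchanged. That contradicts minimality, and proves the claim.

By the claim and Lemma \ref{lem:levels}(1), a minimal history is followed
by another whenever max plays unmarked rows at all $m$ live objects. In
generation $k$ this has probability at least $(1-2^{-k-1})^m$. Since
$\prod_{k\ge0}(1-2^{-k-1})^m>0$, with positive probability the history is
minimal from some generation on. On this event the target never appears.

\medskip
Now let $\mu$ contain an object of a type in $F$. We construct $\tau$ with
$g_{\sigma,\tau}(\mu)=0$ for all $\sigma$. Call one such object the
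{\em queen}. At a non-target queen, $\tau$ plays uniformly on the marked
columns. At all other objects it plays uniformly on all columns. In this
variant marked columns contain no leaky entry, so the queen always has a
child of a type in $F$. The next queen is such a child whose type $j$ has
the least $t(j)$, with ties broken by the order of siblings. Thus every
generation has a live object. By Lemma \ref{lem:descent}, it remains to
check that $\tau$ is descending.

Give a queen of type $i$ the height $n+t(i)$, and any other live object of
type $i$ the height $\rho(i)<n$. For objects other than the queen, (B) is
the required property, with $c=\kappa$. At a queen of type $i\neq f$,
whatever row $a$ is played, its witness rule is drawn with probability at
least $\kappa$. In case (W1) the next queen has smaller height, since
$t(j)<t(a)<t(i)$. In case (W2) some live child is not the next queen, and
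so has height less than $n$.
\end{proof}

The proof dealt with arbitrary initial populations, and its strategies are
determined by the marks. It therefore gives the following.

\begin{corollary}\label{cor:as}
Let $F$ be the output of the almost-sure variant. Descriptions of
strategies $\sigma^*$ and $\tau^*$ with the following properties can be
computed in polynomial time.
\begin{enumerate}
\item If $\mu$ contains no type in $F$, then $g_{\sigma^*,\tau}(\mu)>0$ for
all $\tau$.
\item If $\mu$ contains a type in $F$, then $g_{\sigma,\tau^*}(\mu)=0$ for
all $\sigma$.
\end{enumerate}
\end{corollary}

\section{Deciding limit-sure reachability in P-time}\label{sec:ls}

In this section $F$, $S$, $\ell$, $\sigma^\circ$, $t$ and the witnesses
refer to the limit-sure variant.

\begin{theorem}[cf.\ \cite{EMSY}, Theorem 6.2]\label{thm:ls}
The limit-sure variant runs in polynomial time and returns the set
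$\{i\mid\inf_\tau\sup_\sigma g_{\sigma,\tau}(i)=0\}=\{i\mid g^*_i=0\}$.
\end{theorem}
\begin{proof}
The two sets are equal by Theorem \ref{thm:gfp}. We begin with the types in
$S$. Define a decreasing sequence of positive numbers by $\delta_0=1$ and
$\delta_j=\kappa\,\delta_{j-1}^D$. Let $v_i=\delta_{\ell(i)}$ for $i\in S$,
and $v_i=0$ for $i\in F$. We claim that
$q_{i,\sigma^\circ(i),b}(v)\ge v_i$ for all $i$ and $b$.

This is trivial for $i\in F$, and follows from (A) for dormant $i$. Let $i$
have level $j\ge1$. If $b$ is marked, the left-hand side equals $\delta_j$,
by Lemma \ref{lem:levels}(1). If $b$ is unmarked, the rule given by Lemma
\ref{lem:levels}(2) lies in an unmarked row, and so is drawn with
probability at least $\kappa$. The left-hand side is then at least
$\kappa\,\delta_{j-1}^D=\delta_j$. This proves the claim, and Corollary
\ref{cor:lower} gives
\begin{equation}\label{eq:lower}
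g_{\sigma^\circ,\tau}(\mu)\ge v^\mu\qquad\text{for all $\tau$ and $\mu$.}
\end{equation}
The bound is positive whenever $\mu$ contains only types in $S$.

\medskip
We turn to the types in $F$. Let $0<\epsilon\le1/2$. Let $\theta=2^{-d}$,
where $d$ is the least integer with $2^{-d}\le\epsilon\kappa^n$, and put
$w_s=\theta^{2^s}$ for $s\ge0$. This sequence decreases, and
\[
w_{s+1}=w_s^2,\qquad w_s\le\epsilon\kappa^n .
\]
At a type $i\in F-\{f\}$ all rows are marked, so all columns are marked
too, by (C). Let $\tau_\epsilon(i)$ play each column $b$ with probability
proportional to $w_{t(b)}$. At all other types let $\tau_\epsilon$ play
uniformly. Define
\[
u_i=\begin{cases}
\epsilon\,(1-w_{t(i)}) & \text{if } i\in F-\{f\},\\
y_i & \text{if } i\in S\cup\{f\}.
\end{cases}
\]
Thus $u_f=0$, $u\le\epsilon$ on $F$, and $u=1$ on the dormant types. We
shall show that
\begin{equation}\label{eq:super}
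q_{i,a,\tau_\epsilon(i)}(u)\le u_i\qquad\text{for all $i$ and $a$.}
\end{equation}
This will finish the proof, because Corollary \ref{cor:upper} then gives
$g_{\sigma,\tau_\epsilon}(\mu)\le u^\mu\le\epsilon$ for every $\sigma$ and
every $\mu$ that contains a type in $F$.

We have $u\le y$, since $y_i\ge1-\kappa\ge\epsilon$ for $i\ne f$. So for
$i\in S\cup\{f\}$, inequality (\ref{eq:super}) follows from (\ref{eq:y}) by
monotonicity.

Now let $a$ be a row of a type $i\in F-\{f\}$. Put $s=t(a)\geq 1$ and
$\Delta_b=q_{i,a,b}(u)-u_i$. We must show that
$\sum_bw_{t(b)}\Delta_b\le0$. Note that $u_i\ge\epsilon-w_{s+1}$, because
$t(i)>s$.
\begin{itemize}
\item {\em Every column $b$ contributes at most $w_{s+1}$ to the sum.} If
$(i,a,b)$ is leaky, then $b$ was marked after $a$, by (C). So
$w_{t(b)}\le w_{s+1}$, while $\Delta_b\le1$. If $(i,a,b)$ is not leaky,
then each of its rules $r$ has an offspring in $F$, whence
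$u^{\alpha_r}\le\epsilon$. So $\Delta_b\le w_{s+1}$, while $w_{t(b)}\le1$.

\item {\em The witness column $b$ of $a$ contributes at most
$w_{s+1}-p\epsilon w_s$.} The witness rule $r$ satisfies
$u^{\alpha_r}\le\epsilon(1-w_{s-1})$. In case (W1) this holds because
$t(j)\le s-1$. In case (W2) one offspring gives a factor at most
$\epsilon$, and another, of a live type $j$, gives a factor
$u_j\le y_j\le1-\kappa^n\le1-w_{s-1}$. The entry is not leaky, so its other
rules $r'$ have $u^{\alpha_{r'}}\le\epsilon$. Hence
$\Delta_b\le w_{s+1}-p\epsilon w_{s-1}$. Since $t(b)<s$ we have
$w_{s-1}\le w_{t(b)}\le1$, and therefore
$w_{t(b)}\Delta_b\le w_{s+1}-p\epsilon w_{s-1}^2=w_{s+1}-p\epsilon w_s$.
\end{itemize}
There are at most $N$ columns, so
\begin{equation}\label{eq:key}
\sum_bw_{t(b)}\Delta_b\;\le\;Nw_{s+1}-p\epsilon w_s
\;=\;Nw_s\,(w_s-\epsilon\kappa)\;\le\;0 .
\end{equation}
This proves (\ref{eq:super}), and with it the theorem.
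\end{proof}

\begin{corollary}\label{cor:ls}
Let $F$ be the output of the limit-sure variant.
\begin{enumerate}
\item In polynomial time one can compute a static strategy $\sigma^\circ$
such that $\inf_\tau g_{\sigma^\circ,\tau}(\mu)>0$ whenever $\mu$ contains
no type in $F$.
\item Given a rational $\epsilon>0$, in time polynomial in $|G|$ and the
bit length of $\epsilon$ one can compute a description of a static strategy
$\tau_\epsilon$ such that
$\sup_\sigma g_{\sigma,\tau_\epsilon}(\mu)\le\epsilon$ whenever $\mu$
contains a type in $F$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part is (\ref{eq:lower}). For the second, we may assume
$\epsilon\le1/2$. The strategy constructed above is described by its
weights $2^{-d\cdot2^{t(b)}}$, which we write in floating point, as in
\cite{EMSY}. Since $t(b)\le|G|$, each exponent has $O(|G|+\log d)$ bits.
\end{proof}

\noindent{\bf Remark.}
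The hide-or-run game (see \cite{dAHK}) illustrates both variants. It has
one non-target type $i$, and each entry has a single rule, with the
following offspring:
\[
\begin{array}{c|cc}
 & \text{hide} & \text{run}\\ \hline
\text{wait} & i & f\\
\text{throw} & f & \text{none}
\end{array}
\]
Initially only (throw, run) is leaky. The limit-sure variant marks hide,
throw, run, wait and $i$, in this order, so $\tau_\epsilon$ hides and runs
in the ratio $\theta^2:\theta^8$. The almost-sure variant stops after hide
and throw, and deletes $i$. Now let (wait, hide) produce two objects of
type $i$. Then the almost-sure variant also marks wait and $i$, and min
wins with probability 1 by hiding with the queen and randomizing elsewhere.
No static strategy does so: one that never runs loses to waiting, and one
that sometimes runs loses to an immediate throw with positive probability.

\begin{thebibliography}{99}

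\bibitem{ACIT}
A.~Asadi, K.~Chatterjee, R.~Ibsen-Jensen, and P.~Totzke.
Approximating the values of concurrent stochastic games in polynomial time.
arXiv:2612.28612, 2026.

\bibitem{BHMST}
L.~Brice, T.~A. Henzinger, A.~Montaseri, A.~Shafiee, and K.~S. Thejaswini.
Limit-sure winning in team games without shared randomness.
arXiv:2610.13569, 2026.

\bibitem{dAHK}
L.~de Alfaro, T.~A. Henzinger, and O.~Kupferman.
Concurrent reachability games.
{\em Theoretical Computer Science}, 386(3):188--217, 2007.

\bibitem{DM}
N.~Dershowitz and Z.~Manna.
Proving termination with multiset orderings.
{\em Communications of the ACM}, 22(8):465--476, 1979.

\bibitem{EM}
K.~Etessami and E.~Martinov.
Qualitative multi-objective reachability for ordered branching MDPs.
arXiv:2008.10591, 2020.

\bibitem{EMSY}
K.~Etessami, E.~Martinov, A.~Stewart, and M.~Yannakakis.
Reachability for branching concurrent stochastic games.
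In {\em Proc.\ ICALP}, LIPIcs 132, pages 115:1--115:14, 2019.
Numbered statements are cited from the full version, arXiv:1806.03907.

\bibitem{ESY}
K.~Etessami, A.~Stewart, and M.~Yannakakis.
Greatest fixed points of probabilistic min/max polynomial equations, and
reachability for branching Markov decision processes.
{\em Information and Computation}, 261:355--382, 2018.

\bibitem{Everett}
H.~Everett.
Recursive games.
In {\em Contributions to the Theory of Games III}, pages 47--78.
Princeton University Press, 1957.

\bibitem{FM}
S.~K.~S. Frederiksen and P.~B. Miltersen.
Monomial strategies for concurrent reachability games and other stochastic
games.
In {\em Reachability Problems}, LNCS 8169, pages 122--134, 2013.

\bibitem{HKM}
K.~A. Hansen, M.~Kouck\'y, and P.~B. Miltersen.
Winning concurrent reachability games requires doubly-exponential patience.
In {\em Proc.\ LICS}, pages 332--341, 2009.

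\bibitem{Harris}
T.~E. Harris.
{\em The Theory of Branching Processes}.
Springer, 1963.

\end{thebibliography}

\end{document}
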